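# Group actions on hereditarily locally connected continua are null

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasner and Megrelishvili proved that every group action on a regular continuum is null, and that every continuous group action on a dendron is Rosenthal representable. We prove that every group action on a hereditarily locally connected continuum is null, with at most linear pattern complexity. A continuous such action is Rosenthal representable if the cyclic elements of the continuum are metrizable. This contains both theorems. The conclusions fail for locally connected rational curves. However, the measure-theoretic form of nullness holds on all Suslinian continua: every invariant measure of every group action has discrete spectrum. This strengthens Lipham's recent solution of the Seidler–Kato conjecture.

## 1. Introduction

A *continuum* is a nonempty compact connected Hausdorff space. It is *regular* if it has a base of open sets with finite boundaries. It is *hereditarily locally connected* (hlc) if all its subcontinua are locally connected. A *dendron* is a continuum in which any two points are separated by a third. Dendrons are regular, and regular continua are hlc.

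A metric continuum is *rational* if it has a base of open sets with countable boundaries. It is *Suslinian* if every disjoint family of nondegenerate subcontinua is countable. For metric continua there are strict implications (see [Wh, Ch. V], [L1])

$$\text{regular}\ \Rightarrow\ \text{hlc}\ \Rightarrow\ \text{locally connected and rational}\ \Rightarrow\ \text{Suslinian}.$$

Write $N(\mathcal U)$ for the least size of a subcover of an open cover $\mathcal U$. An action of a group $G$ on a compact space $X$ is *null* if

$$\tfrac1n\log N(g_1\mathcal U\vee\dots\vee g_n\mathcal U)\to0$$

for every finite open cover $\mathcal U$ and every sequence $(g_i)$ in $G$.

Real functions $f_1,f_2,\dots$ are *independent* if there are $a<b$ such that $\bigcap_{i\in I}\{f_i<a\}\cap\bigcap_{i\in J}\{f_i>b\}\ne\emptyset$ for all disjoint finite sets $I,J$. The action is *tame* if no continuous function has an independent sequence of translates. A continuous action is *Rosenthal representable* if $X$ embeds equivariantly in the weak-star dual of a Banach space that does not contain $\ell_1$ and on which $G$ acts continuously by linear isometries.

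### Previous results

* Seidler [Se] proved that homeomorphisms of regular metric continua have zero entropy. Using his argument, Glasner and Megrelishvili proved that **every group action on a regular continuum is null** [GM2, Theorem 1.2]. To my knowledge this has not been extended to a larger class of continua. It is, for example, the result used in the recent study [SWY] of minimal sets.
* They also proved that **every continuous group action on a dendron is Rosenthal representable** [GM2, Theorem 1.3]. Megrelishvili [Me] extended this to median-preserving actions on compact median algebras of finite rank. We assume no invariant structure of that kind.
* Beyond regular continua, Daghar [Da] proved zero entropy for homeomorphisms of hlc metric continua that have a periodic point. Lipham [L2] then proved that **a homeomorphism of a nondegenerate Suslinian continuum has zero entropy** and is not weakly mixing. This settled the Seidler–Kato conjecture.

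### New results

Let $H(X)$ be the group of all homeomorphisms of $X$. By a *cyclic element* of a locally connected continuum we mean a nondegenerate subcontinuum that is maximal with respect to having no cut point of itself.

**Theorem A.** *Let $X$ be an hlc continuum, not necessarily metrizable.*

1. *For every finite open cover $\mathcal U$ there is a constant $K$ such that*
$$N(g_1\mathcal U\vee\dots\vee g_n\mathcal U)\le Kn\qquad\text{for all } n\ge1 \text{ and } g_1,\dots,g_n\in H(X).$$
*In particular, every group action on $X$ is null and tame.*
2. *If all cyclic elements of $X$ are metrizable, then every continuous action of a topological group on $X$ is Rosenthal representable.*

Part 1 contains [GM2, Theorem 1.2]. Linear growth already occurs on an interval. Part 2 applies to every metric hlc continuum. It also contains [GM2, Theorem 1.3], since a dendron has no cyclic elements. I do not know whether the metrizability hypothesis in part 2 can be removed.

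Seidler's method counts boundary points, and it does not apply here. Tymchatyn constructed an hlc continuum that is the Hausdorff limit of a sequence of disjoint arcs in it (see [L1]). No finite set separates that continuum.

**Theorem B.** *There is a locally connected rational metric continuum with a homeomorphism that is not tame, and hence not null.*

Thus Theorem A fails for the next class in the hierarchy above, even when $G=\mathbb Z$. Its measure-theoretic counterpart holds throughout the hierarchy. An invariant probability measure $\mu$ has *discrete spectrum* if every $G$-orbit in $L^2(\mu)$ is norm precompact. Equivalently, the finite-dimensional invariant subspaces span a dense subspace of $L^2(\mu)$.

**Theorem C.** *Let any group act by homeomorphisms on a Suslinian metric continuum. Then every invariant Borel probability measure, ergodic or not, has discrete spectrum.*

**Corollary D.** *On a Suslinian metric continuum, every action of a countably infinite amenable group has zero topological entropy, and every homeomorphism satisfies Sarnak's Möbius disjointness conjecture.*

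The first assertion follows from the variational principle, because discrete spectrum implies zero measure entropy. Its case $G=\mathbb Z$ is Lipham's entropy theorem. The second follows from the theorem of Huang, Wang and Ye [HWY] that Möbius disjointness holds whenever all invariant measures have discrete spectrum.

### Hyperspace conventions

For a metric continuum $(X,d)$, let $C(X)$ be the compact space of subcontinua with the Hausdorff metric. For closed $\mathcal C\subset C(X)$, let $\mathcal C^{\varepsilon}$ be its closed $\varepsilon$-neighbourhood in $C(X)$.

A *nest* is a nonempty compact connected subset of $C(X)$ that is linearly ordered by inclusion, that is, an order arc or a single point. It goes *from* its least member *to* its greatest member. We use three standard facts about order arcs (see [IN]).

* Nests are exactly the images of continuous nondecreasing maps $t\mapsto Z_t$ from $[0,1]$ to $C(X)$.
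* If $y\in M\in C(X)$, there is a nest from $\{y\}$ to $M$.
* The nests form a compact subset of $C(C(X))$, and the least and greatest members depend continuously on the nest.

## 2. The metric case of Theorem A(1)

In this section $X$ is a nondegenerate metric hlc continuum and $H=H(X)$. For $F\subset H$ and $T\subset X$, write $F^{-1}T=\bigcup_{g\in F}g^{-1}T$. We prove the following stronger statement.

**Theorem 2.1.** *For every $\varepsilon>0$ there is a finite set $T\subset X$ with the following property. For every nonempty finite $F\subset H$, each point of $X$ lies in a continuum $Z$ that meets $F^{-1}T$ and satisfies $\operatorname{diam} gZ\le\varepsilon$ for all $g\in F$.*

We need only two classical properties of $X$.

**(H1)** Every nondegenerate $M\in C(X)$ has a neighbourhood in $C(X)$ all of whose members meet $M$. This says that $X$ contains no continuum of convergence [Na, Theorem 10.4].

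**(H2)** Some countable set $Q\subset X$ meets every nondegenerate subcontinuum. Indeed, $X$ is rational [Wh, Ch. V], so we may take the union of the boundaries of a suitable countable base.

### A derivative on families of continua

Call $\mathcal C\subset C(X)$ *accessible* if, whenever $y\in M\in\mathcal C$, some nest from $\{y\}$ to $M$ lies in $\mathcal C$. Compactness of the space of nests has two consequences:

* the closure of an accessible family is accessible;
* the intersection of a downward directed collection of closed accessible families is accessible.

Call $\mathcal C$ *admissible* if it is closed, accessible and $H$-invariant, and contains all singletons. For admissible $\mathcal C$ and finite $T\subset X$, put

$$\mathcal C_T=\overline{\{M\in\mathcal C: M\cap T=\emptyset\}},\qquad \mathcal C'=\bigcap_{T\text{ finite}}\mathcal C_T .$$

**Lemma 2.2.** *The family $\mathcal C'$ is admissible. If $\mathcal C$ has a nondegenerate member, then $\mathcal C'\subsetneq\mathcal C$.*

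*Proof.* The family $\{M\in\mathcal C:M\cap T=\emptyset\}$ is accessible, because the members of a nest ending at $M$ are subsets of $M$. So each $\mathcal C_T$ is accessible, and so is their directed intersection $\mathcal C'$. Each $\mathcal C_T$ contains all singletons, since $X$ has no isolated points. Invariance of $\mathcal C'$ follows from $g\mathcal C_T=\mathcal C_{gT}$.

Suppose that $\mathcal C$ has nondegenerate members. They form an open subset of the compact space $\mathcal C$. By (H2), this subset is covered by the countably many closed sets $\{M\in\mathcal C:q\in M\}$, $q\in Q$. By Baire's theorem, one of these has nonempty interior in $\mathcal C$. That interior misses $\mathcal C_{\{q\}}$. ∎

### Anchored families

Call an admissible family $\mathcal C$ *anchored* if for every $\varepsilon>0$ there is a finite set $T\subset X$ such that:

> **(∗)** For every nonempty finite $F\subset H$ and every $x\in X$, there is a nest from $\{x\}$ to a continuum meeting $F^{-1}T$, all of whose members $Z$ satisfy $gZ\in\mathcal C^{\varepsilon}$ for every $g\in F$.

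**Lemma 2.3.** *If $\mathcal C$ is anchored, then so is $\mathcal C'$.*

*Proof.* Fix $\varepsilon>0$. We find a finite set $T$ satisfying (∗) for $\mathcal C'$ and $2\varepsilon$.

*Choice of $T$.* The family $\mathcal K=\{M\in\mathcal C:\operatorname{diam}M\ge\varepsilon/2\}$ is compact. By (H1), there are $M_1,\dots,M_r\in\mathcal K$ and $0<\delta\le\varepsilon/4$ such that every continuum within distance $\delta$ of a member of $\mathcal K$ meets some $M_i$. (We allow $r=0$.) Consequently,

$$Z\in\mathcal C^{\delta},\quad \operatorname{diam}Z\ge\varepsilon\quad\Longrightarrow\quad Z\text{ meets some }M_i. \tag{1}$$

Let $T_0$ satisfy (∗) for $\mathcal C$ and $\delta$. By compactness and directedness, there is a finite set $T_1$ with

$$\mathcal C_{T_1}\subset(\mathcal C')^{\varepsilon}. \tag{2}$$

Choose points $m_i\in M_i$ and put $T=T_0\cup T_1\cup\{m_1,\dots,m_r\}$.

*First part of the nest.* Let $F$ and $x$ be given. Take a nest $(Z_t)_{0\le t\le1}$ from $\{x\}$ to a continuum meeting $F^{-1}T_0$, with $gZ_t\in\mathcal C^\delta$ for all $t$ and all $g\in F$.

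If $\operatorname{diam}gZ_1\le\varepsilon$ for all $g\in F$, then each $gZ_t$ is within $\varepsilon$ of a singleton. In that case this nest already works.

Otherwise there is $s$ with

$$\max_{h\in F}\operatorname{diam}hZ_s=\varepsilon. \tag{3}$$

Let $g\in F$ attain this maximum. By (1), $gZ_s$ meets some $M_i$. Choose $y\in Z_s\cap g^{-1}M_i$.

*Second part of the nest.* By invariance, $g^{-1}M_i\in\mathcal C$. By accessibility, there is a nest $(W_t)_{0\le t\le1}$ in $\mathcal C$ from $\{y\}$ to $g^{-1}M_i$. Its last member contains $g^{-1}m_i\in F^{-1}T$. Let $u$ be the least parameter for which $W_u$ meets $F^{-1}T$.

For $t<u$ and $h\in F$, the continuum $hW_t$ belongs to $\mathcal C$ and misses $T_1$. Hence $hW_t\in\mathcal C_{T_1}$. The same conclusion holds for $t=u$: by continuity if $u>0$, and because $W_0$ is a singleton if $u=0$.

Now consider

$$\{Z_t:0\le t\le s\}\ \cup\ \{Z_s\cup W_t:0\le t\le u\}.$$

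This is a nest from $\{x\}$ to a continuum meeting $F^{-1}T$. Fix $h\in F$. By (3), each $hZ_t$ with $t\le s$ is within $\varepsilon$ of a singleton, so it lies in $(\mathcal C')^{\varepsilon}$. Also, $hZ_s$ has diameter at most $\varepsilon$ and meets $hW_t$, so $h(Z_s\cup W_t)$ is within $\varepsilon$ of $hW_t$. By (2), $h(Z_s\cup W_t)\in(\mathcal C')^{2\varepsilon}$ for $t\le u$. ∎

*Proof of Theorem 2.1.* The family $C(X)$ is anchored: use any nonempty $T$ and a nest from $\{x\}$ to $X$.

The intersection $\mathcal C$ of a chain of anchored families is anchored. Indeed, it is admissible, and by compactness some member of the chain is contained in $\mathcal C^{\varepsilon/2}$. A set $T$ that works for that member and $\varepsilon/2$ then works for $\mathcal C$ and $\varepsilon$.

By Zorn's lemma there is a minimal anchored family. By Lemmas 2.2 and 2.3, it consists exactly of the singletons. Apply (∗) to this family with $\varepsilon/2$. ∎

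*Proof of Theorem A(1) for metric $X$.* Choose $\varepsilon$ so that every closed $\varepsilon$-ball lies in a member of $\mathcal U$, and take $T$ from Theorem 2.1. Put $F=\{g_1^{-1},\dots,g_n^{-1}\}$. The sets

$$\{x: d(gx,ga)\le\varepsilon\text{ for all }g\in F\},\qquad a\in F^{-1}T,$$

cover $X$. Each lies in a member of $\bigvee_i g_i\mathcal U$. So $K=|T|$ works. ∎

## 3. Completion of the proof of Theorem A

### Part 1 without metrizability

Suppose that no $K$ works for $\mathcal U$. Then no $K$ works even for the elements of some countable subgroup $G\le H(X)$.

Choose continuous functions $f_1,\dots,f_k:X\to[0,1]$ such that the sets $\{f_i>0\}$ form a cover refining $\mathcal U$. The map $q(x)=(f_i(gx))_{i\le k,\,g\in G}$ sends $X$ onto a compact metrizable space $Y$. Let

$$X\xrightarrow{\ \pi\ }X_1\xrightarrow{\ \ell\ }Y$$

be its monotone–light factorization [En, §6.2]. Thus $X_1$ is the compact Hausdorff space of components of fibres of $q$, and the fibres of $\ell$ are totally disconnected. The group $G$ permutes the fibres of $q$. Hence it acts on $X_1$ by homeomorphisms, and $\pi$ is equivariant.

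Every subcontinuum of $X_1$ is the image of its preimage under $\pi$, which is a locally connected continuum. So $X_1$ is hlc.

We claim that $X_1$ is metrizable. Fix a countable base of $Y$. For basic sets $V,W$ with $\overline V\subset W$, the components of $\ell^{-1}W$ are open, so only finitely many of them meet $\ell^{-1}\overline V$. These components, over all such pairs $V,W$, form a countable family.

To see that this family is a base, take $x\in X_1$ and decreasing basic neighbourhoods $W_n$ of $\ell(x)$ whose diameters tend to zero. The component of $x$ in $\ell^{-1}W_n$ belongs to the family. The closures of these components decrease to a subcontinuum of a fibre of $\ell$, hence to $\{x\}$. This proves the claim.

The cover $\{\{f_i>0\}\}_{i\le k}$ is the pullback of an open cover of $X_1$. The metric case therefore gives a linear bound for $\mathcal U$ on $G$, a contradiction.

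Nullness follows at once. For tameness, suppose that $f\circ g_1,f\circ g_2,\dots$ are independent, with constants $a<b$. Then the cover $\mathcal U=\{\{f<b\},\{f>a\}\}$ satisfies $N(\bigvee_{i\le n}g_i^{-1}\mathcal U)=2^n$, contradicting nullness. ∎

### Part 2

We use the following criterion [GM1, Theorem 6.10], in the form stated in [GM2, Theorem 1.4]. *A compact $G$-system is Rosenthal representable if and only if it has a bounded, invariant, point-separating family of continuous real functions containing no independent sequence.* We construct such a family that is invariant under all of $H=H(X)$.

We also use the following facts of cyclic element theory for locally connected Hausdorff continua [Co, Le].

* Two distinct points that no third point separates lie in a cyclic element.
* Distinct cyclic elements share at most one point.
* If $E$ is a cyclic element, each component of $X\setminus E$ has exactly one boundary point. Sending each component to its boundary point defines a continuous retraction $r_E:X\to E$.

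It follows that the fibres of $r_E$ are connected, and that $r_E$ is constant on every connected set meeting $E$ in at most one point. Also $r_{gE}\circ g=g\circ r_E$ for $g\in H$.

Choose a set $\mathcal R$ containing one cyclic element from each $H$-orbit. For each $E\in\mathcal R$, use metrizability to choose continuous functions $f_{E,j}:E\to[0,1]$, $j\ge1$, that separate the points of $E$. Put

$$\mathcal F_j=\{f_{E,j}\circ r_E\circ g: E\in\mathcal R,\ g\in H\}\qquad(j\ge1).$$

Let $\mathcal F_0$ consist of the continuous functions $f:X\to[0,1]$ such that for all $a<b$ there is an open set $U$ with

$$\{f\le a\}\subset U\subset\overline U\subset\{f<b\},\qquad|\partial U|\le1 .$$

The family $\mathcal F=\bigcup_{j\ge0}2^{-j}\mathcal F_j$ is bounded and invariant.

**$\mathcal F$ contains no independent sequence.** The members of an independent sequence have oscillation bounded away from zero, and subsequences remain independent. So it suffices to treat each $\mathcal F_j$ separately.

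Suppose that $f_1,f_2,f_3\in\mathcal F_0$ are independent, with constants $a<b$. Choose $c\in(a,b)$ and apply the definition of $\mathcal F_0$ to $(a,c)$ and to $(c,b)$. This encloses $\{f_i<a\}$ and $\{f_i>b\}$ in two open sets with disjoint closures and at most one boundary point each. The eight resulting triple intersections are nonempty open sets with disjoint closures. Since $X$ is connected, each has a boundary point. But at most six boundary points are available, a contradiction.

Now let $j\ge1$, and suppose that the functions $\varphi_n=f_{E_n,j}\circ r_{E_n}\circ g_n$ are independent. With $D_n=g_n^{-1}E_n$, we have $\varphi_n=f_{E_n,j}\circ g_n\circ r_{D_n}$.

Suppose first that $D_n\ne D_m$ for some $n,m$. The set $D_m\setminus D_n$ is connected, so it lies in a component $W$ of $X\setminus D_n$. The set $X\setminus W$ is connected and meets $D_m$ in at most one point. Thus $\varphi_n$ is constant on $W$, and $\varphi_m$ is constant on $X\setminus W$. One of the four intersections required by independence is therefore empty.

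Hence all $D_n$ coincide, and all $E_n$ equal a single $E\in\mathcal R$. The functions $f_{E,j}\circ(g_ng_1^{-1})|_E$ are then independent on the hlc continuum $E$. This contradicts part 1.

**$\mathcal F$ separates points.** Write $u\equiv v$ if $r_E(u)=r_E(v)$ for every cyclic element $E$. Inequivalent points are separated by a member of some $\mathcal F_j$ with $j\ge1$. So let $x\equiv y$ with $x\ne y$.

For $w\ne x$, let $U(w)$ be the component of $x$ in $X\setminus\{w\}$. It is open, its boundary is $\{w\}$, and its complement is connected. Put $U(x)=\emptyset$. Write $u\prec v$ if $U(u)\cup\{u\}\subset U(v)$. This relation is transitive and irreflexive, and $x\prec y$.

Suppose that $u\prec v$ and $u\equiv v$. No cyclic element contains both points, so some point $w$ separates them. Since the fibres of each $r_E$ are connected, $w\equiv u$.

The connected set $X\setminus U(u)$ contains $u$ and $v$, so it contains $w$. Hence $U(u)\cup\{u\}$ is a connected set containing $x$ and missing $w$. This gives $u\prec w$. In particular $u\in U(w)$, so $v\notin U(w)$. Hence $U(w)\cup\{w\}$ is a connected set containing $x$ and missing $v$. This gives $w\prec v$.

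By repeated interpolation we obtain points $w_t$, for dyadic $t\in[0,1]$, with $w_0=x$, $w_1=y$ and $w_s\prec w_t$ for $s<t$. The Urysohn function

$$f(z)=\inf\big(\{t:z\in U(w_t)\}\cup\{1\}\big)$$

is continuous, and the sets $U(w_t)$ show that it belongs to $\mathcal F_0$. It satisfies $f(x)=0$ and $f(y)=1$. ∎

## 4. Proof of Theorem B

We use the following consequence of Sierpiński's criterion for local connectedness [Na, Ch. VIII].

**(S)** Let $X$ be a compact metric space. Suppose that for every $\varepsilon>0$ there is a locally connected continuum $Y\subset X$ such that each point of $X$ lies in a connected set of diameter less than $\varepsilon$ that meets $Y$. Then $X$ is a locally connected continuum.

Indeed, $X$ is then connected and is a finite union of connected sets of diameter at most $3\varepsilon$.

### A curve in the Hilbert cube

Let $e_j$ be the unit vectors of $[0,1]^{\mathbb N}$. Put $D_j=\{k2^{-j}:0\le k\le2^j\}$ and $P=\prod_{j\ge1}D_j$. For $1\le j<i$ and $u\in D_1\times\dots\times D_{j-1}$, extended by zeros, define the finite planar grid

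$$\Gamma(u,j,i)=\{u+se_j+te_i:\ s,t\in[0,1],\ \ s\in D_i\text{ or }t\in D_i\}.$$

Let $\Gamma$ be the union of $P$ and all these grids. It contains every segment $u+[0,1]e_j$ with $u,j$ as above, and in particular every coordinate axis.

The set $\Gamma$ is compact. Given a convergent sequence of points of grids, pass to a subsequence of one of three kinds:

* $j\to\infty$, in which case the limit lies in $P$;
* $(u,j)$ is constant and $i\to\infty$, in which case the limit lies in $u+[0,1]e_j$;
* the grid is constant.

From a point $u+se_j+te_i$ with $t\in D_i$, we can *lower* the coordinates $j,j-1,\dots,1$ to zero, one at a time, inside grids with last index $i$. So for $n\ge2$, the union $\Gamma_n$ of the grids with $i\le n$ is a connected finite graph containing $0$. It contains all the segments $u+[0,1]e_j$ with $j\le n$.

**(a)** *Every $x\in\Gamma$ is joined to $\Gamma_n$ by a connected subset of $\Gamma$ on which each of the first $n$ coordinates varies by at most $2^{-n}$.*

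For $x\in P$, take $x$ together with the segments joining its successive truncations, starting from the $n$-th. For $x\in\Gamma(u,j,i)$ with $i>n$, move $s$ to a nearest point of $D_i$, then move $t$ to $0$, and then lower the remaining coordinates of index greater than $n$.

By (a) and (S), $\Gamma$ is a locally connected continuum.

**(b)** *For $n\ge2$, every $x\in\Gamma$ is joined to the axis $[0,1]e_n$ by a connected subset of $\Gamma$ on which the $n$-th coordinate varies by at most $2^{1-n}$.*

First use (a) to reach a grid with last index $i\le n$. If $i<n$, go to $0$ inside $\Gamma_{n-1}$. If $i=n$, move $t$ to a nearest point of $D_n$ and lower all earlier coordinates.

### The homeomorphism

Let $\iota:\Gamma\to[0,1]^{\mathbb Z}$ place the $j$-th coordinate at position $2^j$, with zeros elsewhere. Let $\sigma$ be the shift $(\sigma z)_p=z_{p+1}$, and put

$$X=\bigcup_{m\in\mathbb Z}\sigma^m\iota(\Gamma).$$

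Fix a window $[-L,L]$ and an integer $n\ge2$. For all but finitely many $m$,

$$\text{at most one position }2^j-m\text{ lies in }[-L,L],\text{ and its index satisfies }j\ge n. \tag{4}$$

*Compactness.* By (4), a limit of points of $\sigma^m\iota(\Gamma)$ with $|m|\to\infty$ has at most one nonzero coordinate. Such a point belongs to $X$. So $X$ is compact, and $\sigma$ is a homeomorphism of $X$.

*Local connectedness.* Let $Y$ be the union of the coordinate axes with positions in $[-L,L]$ and the finitely many sets $\sigma^m\iota(\Gamma)$ for which (4) fails. All these sets contain $0$, so $Y$ is a locally connected continuum.

By (b), each point of $X$ is joined to $Y$ by a connected set on which the coordinates in $[-L,L]$ vary by at most $2^{1-n}$. (If no position $2^j-m$ lies in the window, use all of $\sigma^m\iota(\Gamma)$.) Since $L$ and $n$ are arbitrary, (S) shows that $X$ is a locally connected continuum.

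*Rationality.* If $a$ is not dyadic, a hyperplane $\{z_p=a\}$ misses every shifted copy of $P$ and meets every shifted grid in a finite set. So it meets $X$ in a countable set. Open boxes with non-dyadic endpoints therefore give a base of $X$ with countable boundaries.

*Failure of tameness.* Let $f(z)=z_0$. Then $f(\sigma^{2^j}\iota(x))=x_j$ for $x\in\Gamma$. Since $\{0,1\}^{\mathbb N}\subset\Gamma$, the functions $f\circ\sigma^{2^j}$ are independent. ∎

## 5. Proof of Theorem C

Let $X$ be a nondegenerate Suslinian metric continuum, and let $H=H(X)$. A family of continua is *linked* if any two of its members meet. Linked families are the main topological tool of Lipham [L2]. Transfinite derivatives in $C(X)$ were used by Kato [Ka] to exclude expansive homeomorphisms of Suslinian continua. We use both ideas to define a rank on the points of $X$.

**Lemma 5.1.** *Let $0<2\varepsilon<\operatorname{diam}X$. There is a function $\rho$ from $X$ into a countable ordinal such that, for every ordinal $\alpha$:*

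1. *The set $\{\rho\le\alpha\}$ is open.*
2. *For every compact $A\subset\{\rho\le\alpha\}$ there is an integer $k$ with the following property. If $J\subset H$ is finite, then any list of more than $k(|J|+1)$ points of $A\cap\{\rho=\alpha\}$ has two entries $x,x'$ such that*
$$d(hx,hx')\le2\varepsilon\quad\text{whenever } h\in J\text{ and }hx,hx'\in A. \tag{5}$$

*Proof.* Let $\mathcal D_0$ be the locally compact space of nondegenerate subcontinua. Obtain $\mathcal D_{\alpha+1}$ from $\mathcal D_\alpha$ by deleting all its relatively open linked subsets. At limit ordinals take intersections. These families are $H$-invariant and closed in $\mathcal D_0$. By second countability, they stabilize at a countable ordinal.

The stable family is empty, by the argument of [L2, Lemma 4]. Otherwise each of its nonempty relatively open subsets contains two disjoint continua. Disjointness is an open condition, so a Cantor scheme produces uncountably many pairwise disjoint nondegenerate continua.

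For finite $F\subset H$ containing the identity, put

$$\mathcal K_F(x)=\Big\{M\in C(X):\ x\in M,\ \ \max_{g\in F,\ y\in M}d(gx,gy)=\varepsilon\Big\}.$$

This family is nonempty, by the intermediate value theorem along a nest from $\{x\}$ to $X$. The set $\{(x,M):M\in\mathcal K_F(x)\}$ is a compact subset of $X\times\mathcal D_0$. Consequently

$$O_{F,\alpha}=\{x:\mathcal K_F(x)\cap\mathcal D_{\alpha+1}=\emptyset\}$$

is open. Let $\rho(x)$ be the least $\alpha$ such that $x\in O_{F,\alpha}$ for some $F$. Then $\{\rho\le\alpha\}=\bigcup_FO_{F,\alpha}$, which proves part 1. Moreover,

$$\mathcal K_F(x)\cap\mathcal D_{\rho(x)}\neq\emptyset\quad\text{for every }F. \tag{6}$$

This is clear if $\rho(x)=0$. It follows from minimality if $\rho(x)$ is a successor, and from minimality and compactness if $\rho(x)$ is a limit.

For part 2, write $A$ as a finite union of compact sets $A_j\subset O_{F_j,\alpha}$. The family

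$$\mathcal K=\mathcal D_\alpha\cap\bigcup_j\bigcup_{z\in A_j}\mathcal K_{F_j}(z)$$

is compact and misses $\mathcal D_{\alpha+1}$. So it is covered by finitely many linked families $\mathcal L_1,\dots,\mathcal L_k$.

Fix $J$, and let $x\in A$ with $\rho(x)=\alpha$. Put $J_x=\{h\in J\cup\{\mathrm{id}\}:hx\in A\}$. For $h\in J_x$ choose $j(h)$ with $hx\in A_{j(h)}$, and set

$$F_x=\bigcup_{h\in J_x}F_{j(h)}h .$$

Then $\mathrm{id}\in J_x\subset F_x$. By (6), there is $M_x\in\mathcal K_{F_x}(x)\cap\mathcal D_\alpha$. The maximum in the definition of $\mathcal K_{F_x}(x)$ is attained in some set $F_{j(h)}h$. For this $h$ we have

$$hM_x\in\mathcal K_{F_{j(h)}}(hx)\cap\mathcal D_\alpha\subset\mathcal K .$$

So $hM_x\in\mathcal L_i$ for some $i$. Give $x$ the label $(h,i)$.

There are at most $k(|J|+1)$ labels. If $x$ and $x'$ have the same label, then $M_x$ and $M_{x'}$ have a common point $y$. For every $h'\in J_x\cap J_{x'}$, both $h'x$ and $h'x'$ are within $\varepsilon$ of $h'y$. This gives (5). ∎

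Now let $G$ act on $X$ and preserve a Borel probability measure $\mu$. Following the Jacobs–de Leeuw–Glicksberg approach, let $\mathcal S$ be the weak operator closure of the operators $U_gf=f\circ g$ on $L^2(\mu)$. It is a compact metrizable semigroup with separately continuous multiplication. Its members are positive contractions that fix the constants.

**Lemma 5.2.** *The only idempotent in $\mathcal S$ is the identity.*

*Proof.* An idempotent $E\in\mathcal S$ is a positive orthogonal projection fixing the constants. It is therefore the conditional expectation onto a sub-$\sigma$-algebra $\mathcal Z$ [EFHN, Ch. 13]. Write $Ef(x)=\int f\,d\mu_x$, where $x\mapsto\mu_x$ is a $\mathcal Z$-measurable family of probability measures. Choose $g_n\in G$ with $U_{g_n}\to E$ weakly.

If almost every $\mu_x$ is a point mass, then $\|Ef\|_2=\|f\|_2$ for all $f$, and $E$ is the identity. Suppose otherwise. Using a countable base, we find $\varepsilon,c>0$ and open sets $V_0,V_1$ at distance greater than $2\varepsilon$ such that

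$$\Omega=\{x:\mu_x(V_0)\ge2c,\ \mu_x(V_1)\ge2c\}$$

has positive measure. Let $\rho$ be given by Lemma 5.1 for this $\varepsilon$.

*Step 1: choosing a rank.* Call a Borel set $A$ *large* if $\mu_x(A)>1-c$ for all $x$ in some positive-measure subset of $\Omega$. The set $X$ is large and the empty set is not. If the union of a countable chain of sets is large, then one of those sets is large.

Let $\alpha$ be least such that $\{\rho\le\alpha\}$ is large. Since $\alpha$ is countable, $\{\rho<\alpha\}$ is not large. Since $\{\rho\le\alpha\}$ is open, it contains a large compact set $A$. Put

$$\Omega'=\{x\in\Omega:\mu_x(A)>1-c\},\qquad B=\Omega'\cap A\cap\{\rho=\alpha\}.$$

For almost every $x\in\Omega'$ we have $\mu_x(A)>1-c\ge\mu_x(\{\rho<\alpha\})$. Since $\Omega'\in\mathcal Z$, this gives

$$\mu(B)=\int_{\Omega'}\mu_x\big(A\setminus\{\rho<\alpha\}\big)\,d\mu(x)>0 .$$

*Step 2: separating pairs.* Let $\nu=\mu\times\mu$ and $D=(A\cap V_0)\times(A\cap V_1)$. For $x\in B$ and $i=0,1$ we have $\mu_x(A\cap V_i)\ge c$. Also $U_{g_n}\otimes U_{g_n}\to E\otimes E$ weakly on $L^2(\nu)$. So for every measurable $W\subset B\times B$,

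$$\nu\big(W\cap(g_n\times g_n)^{-1}D\big)\ \longrightarrow\ \int_W\mu_x(A\cap V_0)\,\mu_{x'}(A\cap V_1)\,d\nu(x,x')\ \ge\ c^2\nu(W).$$

We can therefore choose $h_1,h_2,\dots\in G$ inductively so that the sets

$$W_m=(B\times B)\setminus\bigcup_{i\le m}(h_i\times h_i)^{-1}D$$

satisfy $\nu(W_m)\le(1-c^2/2)^m\mu(B)^2$.

*Step 3: counting.* Take $k$ from Lemma 5.1 for $A$ and $\alpha$, and put $J=\{h_1,\dots,h_m\}$. A pair of points of $B$ satisfying (5) belongs to $W_m$.

Choose $k(m+1)+1$ points of $B$ independently, with law $\mu|_B/\mu(B)$. By Lemma 5.1, some pair of entries always lies in $W_m$. The union bound gives

$$1\le\big(k(m+1)+1\big)^2(1-c^2/2)^m .$$

This is false for large $m$. ∎

*Proof of Theorem C.* Let $R\in\mathcal S$. The compact subsemigroup $\mathcal SR$ contains an idempotent, by the Ellis–Numakura lemma. By Lemma 5.2, $R'R=I$ for some $R'\in\mathcal S$. Both operators are contractions, so $R$ is an isometry.

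Every sequence of operators $U_g$ thus has a subsequence converging weakly to an isometry. Weak convergence of isometries to an isometry is strong convergence. Hence every orbit in $L^2(\mu)$ is norm precompact. ∎

## References

[Co] J. L. Cornette, *"Image of a Hausdorff arc" is cyclically extensible and reducible*, Trans. Amer. Math. Soc. 199 (1974).

[Da] A. Daghar, *Homeomorphism of hereditarily locally connected continua*, J. Dynam. Differential Equations 35 (2023), 3269–3293.

[EFHN] T. Eisner, B. Farkas, M. Haase and R. Nagel, *Operator Theoretic Aspects of Ergodic Theory*, Springer, 2015.

[En] R. Engelking, *General Topology*, Heldermann, 1989.

[GM1] E. Glasner and M. Megrelishvili, *Representations of dynamical systems on Banach spaces not containing $\ell_1$*, Trans. Amer. Math. Soc. 364 (2012).

[GM2] E. Glasner and M. Megrelishvili, *Group actions on treelike compact spaces*, arXiv:1806.09876.

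[HWY] W. Huang, Z. Wang and X. Ye, *Measure complexity and Möbius disjointness*, Adv. Math. 347 (2019).

[IN] A. Illanes and S. B. Nadler, Jr., *Hyperspaces: Fundamentals and Recent Advances*, Marcel Dekker, 1999.

[Ka] H. Kato, *The nonexistence of expansive homeomorphisms of Suslinian continua*, J. Math. Soc. Japan 42 (1990), 631–637.

[Le] B. Lehman, *Cyclic element theory in connected and locally connected Hausdorff spaces*, Canad. J. Math. 28 (1976).

[L1] D. S. Lipham, *Approximations by disjoint continua and a positive entropy conjecture*, arXiv:1910.00563.

[L2] D. S. Lipham, *Independence sets and non-Suslinian continua*, arXiv:2612.11424.

[Me] M. Megrelishvili, *Tameness of actions on finite rank median algebras*, arXiv:2601.01681.

[Na] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[Se] G. T. Seidler, *The topological entropy of homeomorphisms on one-dimensional continua*, Proc. Amer. Math. Soc. 108 (1990), 1025–1030.

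[SWY] E. Shi, S. Wang and Y. Yu, *Minimal sets of countable group actions on regular curves*, arXiv:2611.19898.

[Wh] G. T. Whyburn, *Analytic Topology*, Amer. Math. Soc. Colloq. Publ. 28, 1942.
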